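\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Dh}{\Delta_\infty^h}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Higher eigenvalues of the infinity Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the normalized infinity Laplacian has infinitely many Dirichlet
eigenvalues in every bounded domain. The eigenvalues we construct are given by
a metric min-max formula and obey a Weyl law. They need not exhaust the
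spectrum: in a box of dimension at least two, every large number is an
eigenvalue. The same results hold for the equation
$-\Delta_\infty u=\lambda u^3$.
\end{abstract}

\maketitle

\section{Introduction}

The tug-of-war game of Peres, Schramm, Sheffield and Wilson \cite{PSSW} is
governed by the normalized infinity Laplacian
$\Delta_\infty^Nu=|\nabla u|^{-2}\Delta_\infty u$, where
$\Delta_\infty u=\langle D^2u\,\nabla u,\nabla u\rangle$. The eigenvalue problem
\begin{equation}\label{eq:normalized}
-\Delta_\infty^Nu=\lambda u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
was studied by Juutinen \cite{J}, who constructed the principal eigenvalue by
means of the maximum principle. It equals $(\pi/2r_1)^2$, where $r_1$ is the
inradius of $\Omega$, see Blanc \cite{B}. Bhattacharya and Marazzi \cite{BM}
developed the corresponding theory for $-\Delta_\infty u=\lambda u^3$.

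Those methods produce eigenfunctions of one sign, and neither equation is in
divergence form. To our knowledge, higher eigenvalues have been found only in
symmetric situations, such as radial ones in a ball (\cite{BM}, cf.\
\cite{KKK}), and it has been open whether a general domain has any eigenvalue
besides the principal one. The question should be distinguished from the
$\infty$-eigenvalue problem of \cite{JLM,JL}. That problem concerns a different
equation, which inherits a sequence of min-max values $\Lambda_k$ from the
$p$-Laplacian.

We show in Theorem \ref{thm:eigen} that in every bounded domain all the numbers
\[
\lambda_k=\Big(\frac{\pi}{2}\Lambda_k\Big)^2,\qquad k=1,2,\ldots,
\]
are eigenvalues of \eqref{eq:normalized}. In particular
$\lambda_2=(\pi/2r_2)^2$, where $r_2$ is the largest common radius of two
disjoint balls in $\Omega$, and no eigenvalue other than $\lambda_1$ lies below
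it. The sequence satisfies a Weyl law, Theorem \ref{thm:weyl}. The eigenfunctions
come from Theorem \ref{thm:main}, which allows general odd right hand sides and
covers both $\Delta_\infty^N$ and $\Delta_\infty$.

In an interval the numbers $\lambda_k$ form the whole spectrum. In higher
dimensions the spectrum can be much larger. We prove in Theorem
\ref{thm:halfline} that it contains a half-line if $\Omega$ is made of cells of
a rectangular lattice. For instance, every $\lambda\ge100\pi^2$ is an
eigenvalue of \eqref{eq:normalized} in the unit square. We do not know whether
the spectrum contains a half-line in every domain of dimension at least two.

\subsection{Background}
If $u$ is smooth and $\nabla u\neq0$, then $H=u^2+\lambda^{-1}|\nabla u|^2$
satisfies
\[
\nabla H\cdot\nabla u=2\lambda^{-1}|\nabla u|^2\,(\Delta_\infty^Nu+\lambda u).
\]
Thus, away from the critical points, \eqref{eq:normalized} is the Aronsson
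equation of $H$. Such equations are usually derived from the functionals
$\int H^m\,dx$ by letting $m\to\infty$, see \cite{BJW}. Here these functionals
are of no use, because they are strictly convex and their only critical point
with zero boundary values is $u=0$. Also, the Aronsson equation loses
information where the gradient vanishes: it is satisfied by all constants,
while \eqref{eq:normalized} is not.

One additional term removes both defects. Consider
\begin{equation}\label{eq:model}
\int_\Omega\big(u^2+\lambda^{-1}|\nabla u|^2\big)^m\,dx-\Theta\int_\Omega u^{2m}\,dx,
\end{equation}
where $\Theta\ge2$ grows subexponentially with $m$. Where $\nabla u\ne0$, the
second integrand is exponentially smaller than the first one, and it leaves no
trace in the limit equation. Where the gradient is very small, it reverses the
sign of the zeroth order term in the Euler--Lagrange equation, and this
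prevents the limit from having a flat piece at a nonzero height. We will see
that nothing more needs to be checked on the zero set of the gradient. Finally,
\eqref{eq:model} is indefinite, and Lusternik--Schnirelmann theory provides
values of $\lambda$ for which it has nontrivial critical points.

\section{Preliminaries}

Throughout, $\Omega\subset\R^n$ is a bounded connected open set, with no
regularity assumed. We write $d(x)=\dist(x,\R^n\setminus\Omega)$ and
$\Omega_r=\{d\ge r\}$. The space $C_0(\Omega)$ consists of the continuous
functions on $\R^n$ that vanish outside $\Omega$, and has the uniform norm.

We fix $h\ge1$, put $q=h+1$, and define
\[
\Dh\vp=|\nabla\vp|^{h-3}\langle D^2\vp\,\nabla\vp,\nabla\vp\rangle
\qquad\text{where }\nabla\vp\neq0.
\]
The choices $h=1$ and $h=3$ give $\Delta_\infty^N$ and $\Delta_\infty$. Let
$\Delta^+$ and $\Delta^-$ be the upper and lower semicontinuous envelopes of
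this operator. At a point where $\nabla\vp=0$, the numbers $\Delta^\pm\vp$
vanish if $h>1$, and are the largest and the smallest eigenvalue of $D^2\vp$ if
$h=1$. Given continuous functions $u$ and $g$, we call $u$ a subsolution of
$-\Dh u=g$ if $-\Delta^+\vp\le g$ at every local maximum of $u-\vp$ with
$\vp\in C^2$. Supersolutions are defined by $-\Delta^-\vp\ge g$ at local minima,
and a solution is both. These are the usual viscosity notions.

The following proposition disposes of the test functions with vanishing
gradient. Its proof is the translation argument familiar from other singular
equations, cf.\ \cite{BG}.

\begin{proposition}\label{prop:zero}
Let $u,g\in C(\Omega)$. Assume that $-\Dh\vp\le g$ at every local maximum of
$u-\vp$ at which $\nabla\vp\ne0$, and that $g\ge0$ in every ball in which $u$
is constant. Then $u$ is a subsolution of $-\Dh u=g$.
\end{proposition}

\begin{proof}
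Suppose that $u-\vp$ has a local maximum at a point, say the origin, where
$\nabla\vp=0$ and $-\Delta^+\vp>g$. Choose $c\neq0$ larger than all the
eigenvalues of $D^2\vp(0)$, and such that $-c>g(0)$ if $h=1$. If $h>1$, we have
$g(0)<0$. On a small closed ball centered at the origin, $u-c|x|^2/2$ has its
only maximum at the origin. Hence any maximum point $x_z$ of $u-c|x-z|^2/2$ on
this ball tends to $0$ as $z\to0$. If $z$ is small and $x_z\ne z$, the first
assumption gives
\[
-c\,|c(x_z-z)|^{h-1}\le g(x_z),
\]
which is false for small $z$ in both cases. Therefore $x_z=z$, that is,
$u(x)-u(z)\le c|x-z|^2/2$ for all $x$ and $z$ near the origin. It follows that
$u$ is constant near the origin. But then $g(0)\ge0$ and $D^2\vp(0)\ge0$,
contrary to $-\Delta^+\vp(0)>g(0)$.
\end{proof}

Let $A$ be a compact symmetric subset of a Banach space with $0\notin A$. Its
genus $\gamma(A)$ is the least $k$ for which there is an odd continuous map
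$A\to\R^k\setminus\{0\}$, and $\gamma(\emptyset)=0$. We use the following
standard facts, see \cite[Chapter 7]{R}. The genus is finite and subadditive,
and $\gamma(S^{k-1})=k$. If there is an odd continuous map $A\to A'$, then
$\gamma(A)\le\gamma(A')$. All compact symmetric sets in a small enough
neighborhood of $A$ have genus at most $\gamma(A)$. We also need the following
form of the Lusternik--Schnirelmann theorem.

\begin{theorem}[Szulkin \cite{S}]\label{thm:LS}
Let $M$ be a closed symmetric $C^1$ submanifold of a Banach space, with
$0\notin M$. Let $J\in C^1(M)$ be even, bounded from below, and satisfy the
Palais--Smale condition. Suppose that the class $\Gamma_k(M)$ of compact
symmetric subsets of $M$ of genus at least $k$ is nonempty. Then
$\inf_{A\in\Gamma_k(M)}\max_AJ$ is a critical value of $J$.
\end{theorem}

For $L>0$ the set
\[
K(L)=\{u\in C_0(\Omega):\ \max|u|=1,\ \Lip u\le L\}
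\]
is compact, and we define
\begin{equation}\label{eq:Lambda}
\Lambda_k=\inf\{L>0:\ \gamma(K(L))\ge k\}.
\end{equation}
These are the min-max values of $\|\nabla u\|_\infty/\|u\|_\infty$ in the
uniform topology, cf.\ \cite{JL,CDP}. Since each $K(L)$ has finite genus,
$\Lambda_k\to\infty$. Let $r_k$ be the largest $r$ such that $\Omega$ contains
$k$ disjoint open balls of radius $r$. As in \cite{JL},
\begin{equation}\label{eq:packing}
\Lambda_1=1/r_1,\qquad\Lambda_2=1/r_2,\qquad\Lambda_k\le1/r_k.
\end{equation}
Indeed, the cones over $k$ such balls span a $k$-dimensional space whose unit
sphere lies in $K(1/r_k)$. Conversely, a function in $K(L)$ has no zeros in some
open ball of radius $1/L$. If $\gamma(K(L))\ge2$, then the odd functional
$\max u+\min u$ vanishes at some $u\in K(L)$, and both $\{u>0\}$ and $\{u<0\}$
contain such a ball.

\section{Variational construction of solutions}

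Let $a>0$, and let $f:[-a,a]\to\R$ be continuous, odd, and positive on $(0,a]$.
Put
\[
F(s)=\int_0^sf(t)\,dt,\qquad T=\int_0^a\big(q(F(a)-F(s))\big)^{-1/q}\,ds.
\]
The integral is finite because $f(a)>0$. In one dimension, $T$ is the time
that a solution of $-|u'|^{h-1}u''=f(u)$ takes to rise from zero to its maximum
$a$. Our first main theorem says that $T$ plays the same role in an arbitrary
domain.

\begin{theorem}\label{thm:main}
Let $k\ge1$ and $\lambda=(T\Lambda_k)^q$. Then there is a Lipschitz function
$u\in C_0(\Omega)$ with $\max|u|=a$ that solves
\[
-\Dh u=\lambda f(u)\quad\text{in }\Omega.
\]
\end{theorem}

We keep $k$ fixed in the proof. Extend $f$ to $\R$ by the constants $\pm f(a)$,
and let $G=F/F(a)$. This function is even, $C^1$, strictly increasing on
$[0,\infty)$, and affine on $[a,\infty)$, with $G(0)=0$ and $G(a)=1$. Set
\[
H_\mu(s,\xi)=G(s)+\mu^{-q}|\xi|^q,\qquad
\Psi(s)=\int_0^s(1-G(t))^{-1/q}\,dt,\qquad\tau=\Psi(a).
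\]
Then $\tau^q=qF(a)T^q$, so that
\begin{equation}\label{eq:rhs}
\lambda f=q^{-1}(\tau\Lambda_k)^q\,G'.
\end{equation}
The inverse $S:[-\tau,\tau]\to[-a,a]$ of $\Psi$ is odd and $C^1$, and
$S'=(1-G(S))^{1/q}$.

Let $K^*(\mu)$ be the set of Lipschitz functions $v\in C_0(\Omega)$ such that
$\max|v|=a$ and $H_\mu(v,\nabla v)\le1$ almost everywhere. Then
\begin{equation}\label{eq:homeo}
u\mapsto S(\tau u)\ \text{ is an odd homeomorphism of $K(L)$ onto $K^*(\tau L)$.}
\end{equation}
That the image lies in $K^*(\tau L)$ follows from the chain rule. Conversely, if
$v\in K^*(\tau L)$ and $0<\theta<1$, then $|\nabla\Psi(\theta v)|\le\tau L$
almost everywhere. Letting $\theta\to1$, we get $\Psi(v)/\tau\in K(L)$.

\subsection{The approximating problems}
Let $m$ be an integer with $p:=qm>n$. Then $W_0^{1,p}(\Omega)$ embeds compactly
in $C_0(\Omega)$. The functionals
\[
I(v)=\int_\Omega G(v)^m\,dx,\qquad E(v,\mu)=\int_\Omega H_\mu(v,\nabla v)^m\,dx
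\]
are $C^1$ for $v\in W_0^{1,p}(\Omega)$ and $\mu>0$. Since $I'(v)v>0$ for
$v\ne0$, the set $M_m=\{I=1\}$ is a closed symmetric $C^1$ manifold. It meets
every ray from the origin exactly once.

For $v\in M_m$, the function $E(v,\cdot)$ decreases from $\infty$ to $1$ and has
a negative derivative. We define $R_m(v)>0$ by
\[
E(v,R_m(v))=e^{\sqrt m}.
\]
By the implicit function theorem, $R_m$ is an even $C^1$ function on $M_m$.
Moreover,
\begin{equation}\label{eq:coercive}
\int_\Omega|\nabla v|^p\,dx\le e^{\sqrt m}R_m(v)^p,
\end{equation}
and in particular $\inf_{M_m}R_m>0$. The role of $e^{\sqrt m}$ is that it grows
faster than any power of $m$ and slower than any exponential. Put
\[
\mu_m=\inf_{A\in\Gamma_k(M_m)}\max_AR_m.
\]
The next two lemmas identify the limit of $\mu_m$. The scheme is that of
$\Gamma$-convergence for min-max values, as in \cite{CDP}.

\begin{lemma}\label{lem:compact}
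Let $\mu>0$. Suppose that $v_m\in M_m$ and $\limsup R_m(v_m)\le\mu$ along a
sequence $m\to\infty$. Then a subsequence of $v_m$ converges uniformly to a
function in $K^*(\mu)$.
\end{lemma}

\begin{proof}
Fix $\mu'>\mu$ and an integer $l>n$. For large $m$, H\"older's inequality gives
\[
\|H_{\mu'}(v_m,\nabla v_m)\|_{L^l(\Omega)}\le|\Omega|^{1/l-1/m}e^{1/\sqrt m}.
\]
Hence a subsequence converges to some $v\in C_0(\Omega)$ uniformly, and weakly
in $W_0^{1,ql}(\Omega)$ for every $l$. As $G(v_m)\to G(v)$ uniformly and
$H_{\mu'}$ is convex in the gradient variable, we obtain
$\|H_{\mu'}(v,\nabla v)\|_{L^l(\Omega)}\le|\Omega|^{1/l}$. Letting $l\to\infty$
and $\mu'\to\mu$ yields $H_\mu(v,\nabla v)\le1$ almost everywhere. Thus $v$ is
Lipschitz and $|v|\le a$. Finally, $1=I(v_m)\le|\Omega|\max G(v_m)^m$ implies
$\max G(v)\ge1$.
\end{proof}

\begin{lemma}\label{lem:values}
We have $\mu_m\to\tau\Lambda_k$ as $m\to\infty$.
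\end{lemma}

\begin{proof}
Suppose that $\mu_m<\mu$ along a subsequence, and choose
$A_m\in\Gamma_k(M_m)$ on which $R_m<\mu$. Since $A_m$ is compact, its Sobolev and
uniform topologies agree. By Lemma \ref{lem:compact}, $A_m$ eventually lies in
any given uniform neighborhood of $K^*(\mu)$. Hence $\gamma(K^*(\mu))\ge k$, and
\eqref{eq:homeo} gives $\mu\ge\tau\Lambda_k$. This proves
$\liminf\mu_m\ge\tau\Lambda_k$.

For the other direction, let $\Lambda_k<L<L'$ and $\mu=\tau L'$. Given
$u\in K(L)$, mollify $\operatorname{sgn}(u)(|u|-2L\eps)_+$ at scale $\eps$. The
result is supported in $\Omega_\eps$, is $L$-Lipschitz, and has uniform norm at
least $1-3L\eps$. If $\eps$ is small, dividing by this norm gives a function
$\hat u\in K(L')$. The map $u\mapsto S(\tau\hat u)$ is odd and continuous from
$K(L)$ into $C^1$. Its image $A$ is a subset of $K^*(\mu)$ that has genus at least
$k$ and is compact in every $W_0^{1,p}(\Omega)$.

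For $v\in A$, let $t=t_m(v)>0$ be defined by $tv\in M_m$. The functions $tv$
form a set in $\Gamma_k(M_m)$. Since $\Lip v\le\mu$, we have $|v|\ge a-\mu/m$ in
some ball of radius $1/m$. Therefore, for large $m$,
\[
G\big(t(a-\mu/m)\big)^m\,|B(0,1/m)|\le1.
\]
Recalling that $G$ is affine and increasing on $[a,\infty)$, we conclude that
$t\le1+Cm^{-1}\log m$. Here and below $C$ is independent of $m$ and $v$. It
follows that
\[
H_\mu(tv,t\nabla v)\le H_\mu(v,\nabla v)+C(t-1)_+\le1+Cm^{-1}\log m.
\]
Thus $E(tv,\mu)\le|\Omega|m^C\le e^{\sqrt m}$ for large $m$, which means that
$R_m(tv)\le\mu$. Hence $\limsup\mu_m\le\tau L'$, and $L'$ can be taken
arbitrarily close to $\Lambda_k$.
\end{proof}

To write the Euler--Lagrange equation, put
\[
\A_\mu(s,\xi)=H_\mu(s,\xi)^{m-1}|\xi|^{q-2}\xi.
\]
This vector field is $C^1$ because $q\ge2$. By the binomial formula, it is the
sum of $\mu^{q-p}|\xi|^{p-2}\xi$ and fields that are monotone in $\xi$. Hence
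\begin{equation}\label{eq:monotone}
(\A_\mu(s,\xi)-\A_\mu(s,\zeta))\cdot(\xi-\zeta)\ge2^{2-p}\mu^{q-p}|\xi-\zeta|^p.
\end{equation}
The derivative of $E$ with respect to $v$ is
\begin{equation}\label{eq:derivative}
E_v(v,\mu)\eta=m\int_\Omega\Big(q\mu^{-q}\A_\mu(v,\nabla v)\cdot\nabla\eta
+H_\mu(v,\nabla v)^{m-1}G'(v)\eta\Big)\,dx.
\end{equation}

\begin{lemma}\label{lem:critical}
For all large $m$ there are $v_m\in M_m$ and $\Theta_m\in\R$ such that
$R_m(v_m)=\mu_m$ and $v_m$ is a weak solution of
\begin{equation}\label{eq:EL}
\dv\A_{\mu_m}(v,\nabla v)+\B_m(v,\nabla v)=0\quad\text{in }\Omega,
\end{equation}
where
\[
\B_m(s,\xi)=g_m(s)\big(\Theta_mG(s)^{m-1}-H_{\mu_m}(s,\xi)^{m-1}\big),
\qquad g_m=q^{-1}\mu_m^qG'.
\]
Moreover, $2\le\Theta_m\le Ce^{\sqrt m}$ with $C$ independent of $m$.
\end{lemma}

\begin{proof}
We first verify the Palais--Smale condition for fixed $m$. Let $w_j\in M_m$ be
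such that $\nu_j=R_m(w_j)$ is bounded and $dR_m(w_j)\to0$. By
\eqref{eq:coercive}, we may assume that $\nu_j\to\nu>0$ and that $w_j\to w\in M_m$
uniformly and weakly in $W_0^{1,p}(\Omega)$. On the tangent space of $M_m$ we
have $dR_m=E_v/|E_\mu|$, and $|E_\mu(w_j,\nu_j)|\le pe^{\sqrt m}/\nu_j$. The
vectors
\[
w_j-w-t_jw_j,\qquad t_j=\frac{I'(w_j)(w_j-w)}{I'(w_j)w_j}\to0,
\]
are bounded and tangent to $M_m$ at $w_j$. Since $E_v(w_j,\nu_j)$ is bounded, it
follows that $E_v(w_j,\nu_j)(w_j-w)\to0$. The second term in
\eqref{eq:derivative} tends to zero by uniform convergence. Also,
$\A_{\nu_j}(w_j,\nabla w)$ converges strongly in $L^{p/(p-1)}(\Omega)$. Therefore
\[
\int_\Omega\big(\A_{\nu_j}(w_j,\nabla w_j)-\A_{\nu_j}(w_j,\nabla w)\big)
\cdot\nabla(w_j-w)\,dx\to0,
\]
and $w_j\to w$ strongly by \eqref{eq:monotone}.

Theorem \ref{thm:LS} now gives a critical point $v=v_m$ of $R_m$ at the level
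$\mu_m$. Thus $E_v(v,\mu_m)=\Theta_mI'(v)$ for some $\Theta_m$, and this is
\eqref{eq:EL}. To estimate $\Theta_m$, we test with $v$. Writing
$H=H_{\mu_m}(v,\nabla v)$, we get
\begin{equation}\label{eq:theta}
\int_\Omega H^{m-1}\big(q\mu_m^{-q}|\nabla v|^q+vG'(v)\big)\,dx
=\Theta_m\int_\Omega G(v)^{m-1}vG'(v)\,dx.
\end{equation}
By Lemmas \ref{lem:compact} and \ref{lem:values}, $|v|\le2a$ for large $m$.
There are $c_0\in(0,1]$ and $C_0$ such that, for $|s|\le2a$, we have
$0\le sG'(s)\le C_0$, and $sG'(s)\ge c_0G(s)$ whenever $G(s)\ge1/4$. Since
$I(v)=1$, the integral on the right of \eqref{eq:theta} lies between
$c_0(1-4^{-m}|\Omega|)$ and $C_0(1+|\Omega|)$.

Where $H\ge1/2$, the bracket on the left of \eqref{eq:theta} is at least
$c_0H/2$, as one sees by considering the cases $G(v)\ge1/4$ and $G(v)<1/4$. Since
$\int_\Omega H^m\,dx=e^{\sqrt m}$, the left hand side lies between
$\frac12c_0(e^{\sqrt m}-|\Omega|)$ and $(q+C_0)e^{\sqrt m}+C_0|\Omega|$. Hence
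$\Theta_m$ is comparable to $e^{\sqrt m}$ for large $m$.
\end{proof}

\subsection{Passing to the limit}
For $\vp\in C^2$, denote by $\E_m\vp$ the left hand side of \eqref{eq:EL}
evaluated at $\vp$. It is a continuous function. The equation has no comparison
principle, so we check directly that $v_m$ satisfies it in the viscosity sense.

\begin{lemma}\label{lem:viscosity}
If $v_m-\vp$ has a local maximum at $x_0\in\Omega$ and $v_m(x_0)=\vp(x_0)$, then
$\E_m\vp(x_0)\ge0$.
\end{lemma}

\begin{proof}
We omit the indices, as $m$ is fixed. Adding $|x-x_0|^4$ to $\vp$, we may assume
that the maximum is strict. If the claim fails, there are $\delta>0$ and a ball
$B\Subset\Omega$ centered at $x_0$ such that $v<\vp$ in
$\overline B\setminus\{x_0\}$, and $\psi=\vp-\eps$ satisfies $\E\psi\le-\delta$
in $B$ for all small $\eps>0$. Let $w=(v-\psi)_+$ in $B$. For small $\eps$, this
function has compact support in $B$, does not vanish identically, and satisfies
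$0\le w\le\eps$. Testing the equation for $v$ and the inequality for $\psi$ with
$w$ gives
\begin{equation}\label{eq:tested}
\int_BZ\,dx\le-\delta\int_Bw\,dx,
\end{equation}
where
\[
Z=\big(\A(v,\nabla v)-\A(\psi,\nabla\psi)\big)\cdot\nabla w
-\big(\B(v,\nabla v)-\B(\psi,\nabla\psi)\big)w.
\]
Almost everywhere on $\{w=0\}$ we have $Z=0$. On $\{w>0\}$ we have $v=\psi+w$,
and $|\A(v,\nabla\psi)-\A(\psi,\nabla\psi)|\le Cw$. Thus \eqref{eq:monotone}
yields
\[
Z\ge c|\nabla w|^p-wY,\qquad
Y=C|\nabla w|+|\B(\psi+w,\nabla\psi+\nabla w)-\B(\psi,\nabla\psi)|,
\]
with $c,C>0$ independent of $\eps$. By the continuity of $\B$, there is
$\eta>0$ such that $Y\le\delta/2$ where $w\le\eta$ and $|\nabla w|\le\eta$. Where
$|\nabla w|>\eta$, the growth of $\B$ gives $Y\le C_\eta|\nabla w|^p$. If
$\eps\le\min(\eta,c/C_\eta)$, we get $Z\ge-\delta w/2$ almost everywhere in $B$.
This contradicts \eqref{eq:tested}.
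\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:compact} and \ref{lem:values}, a subsequence of $v_m$
converges uniformly to some $u\in K^*(\tau\Lambda_k)$. In particular $u$ is
Lipschitz and $\max|u|=a$. By \eqref{eq:rhs}, $g_m\to\lambda f$ uniformly. It
suffices to show that $u$ is a subsolution, since the same argument applies to
$-v_m$ and $-u$. We verify the two assumptions of Proposition \ref{prop:zero}
with $g=\lambda f(u)$.

Let $\psi\in C^2$. At a point where $H=H_{\mu_m}(\psi,\nabla\psi)>0$, put
\[
t=\frac{\mu_m^{-q}|\nabla\psi|^q}{H}\in[0,1],\qquad\kappa=q(m-1)t.
\]
Then $G(\psi)=(1-t)H$ and
$|\nabla\psi|^{q-2}\nabla\psi\cdot\nabla H=qtH\,(\Dh\psi+g_m(\psi))$. Consequently,
\begin{equation}\label{eq:expansion}
\frac{\E_m\psi}{H^{m-1}}=\Delta_q\psi+\kappa\big(\Dh\psi+g_m(\psi)\big)
+g_m(\psi)\big(\Theta_m(1-t)^{m-1}-1\big),
\end{equation}
where $\Delta_q\psi=\dv(|\nabla\psi|^{q-2}\nabla\psi)$, and the middle term is
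zero if $\nabla\psi=0$.

If $u-\vp$ has a strict local maximum at $x_0$, then $v_m-\vp$ has local maxima
at points $x_m\to x_0$. We evaluate \eqref{eq:expansion} at $x_m$ for
$\psi=\vp+v_m(x_m)-\vp(x_m)$. Provided that $H>0$ there, the result is
nonnegative by Lemma \ref{lem:viscosity}.

Suppose first that $u-\vp$ has a local maximum at $x_0$ and
$\nabla\vp(x_0)\ne0$. As before, we may take the maximum to be strict. Now $t$
stays away from zero. Hence $\kappa\to\infty$, and $\Theta_m(1-t)^{m-1}\to0$ by
the upper bound for $\Theta_m$. Dividing \eqref{eq:expansion} by $\kappa$ and
letting $m\to\infty$, we obtain
\[
-\Dh\vp(x_0)\le\lambda f(u(x_0)).
\]

Suppose next that $u$ equals a constant $c$ with $f(c)<0$ in a ball centered at
$x_0$, and take $\vp=|x-x_0|^4$. At $x_m$ we have $H\ge G(\psi)\to G(c)>0$,
while $\nabla\psi$ and $D^2\psi$ tend to zero. By Bernoulli's inequality,
$(1-t)^{m-1}\ge1-\kappa/q$. Since $\Theta_m\ge2$ and $q\ge2$, this gives
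\[
\kappa+\Theta_m(1-t)^{m-1}-1\ge\max(1,\kappa-1)\ge\frac{1+\kappa}3.
\]
Therefore the right hand side of \eqref{eq:expansion} is at most
$(1+\kappa)(\lambda f(c)/3+o(1))$, which is negative for large $m$. This is a
contradiction, and the second assumption of Proposition \ref{prop:zero} holds as
well.
\end{proof}

For $f(u)=|u|^{s-1}u$ with $s>0$, we have $T=c(h,s)a^{(h-s)/q}$. If $s\ne h$, the
amplitude $a$ can be chosen so that $T\Lambda_k=1$. Thus the Dirichlet problem for
$-\Dh u=|u|^{s-1}u$ has infinitely many solutions in every bounded domain. The
case $s=h$ is the subject of the rest of the paper.

\section{The min-max eigenvalues}

We call $\lambda\in\R$ an eigenvalue if
\begin{equation}\label{eq:eigen}
-\Dh u=\lambda|u|^{h-1}u\quad\text{in }\Omega
\end{equation}
has a nonzero solution $u\in C_0(\Omega)$. From now on we use the notation of the
previous section with $f(s)=|s|^{h-1}s$ and $a=1$. Then $G(s)=|s|^q$ and
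\[
T=\tau=\frac{\pi}{q\sin(\pi/q)}.
\]
For $h=1$ we have $\tau=\pi/2$ and $S=\sin$. In general $S'(\pm\tau)=0$, and
$(S')^{h-1}S''=-|S|^{h-1}S$ in $(-\tau,\tau)$. Hence, for $C,\mu>0$, the function
\begin{equation}\label{eq:radial}
x\mapsto CS(c\pm\mu|x-y|)
\end{equation}
is a classical solution of \eqref{eq:eigen} with $\lambda=\mu^q$ and with nonzero
gradient, as long as $x\ne y$ and the argument of $S$ lies in $(-\tau,\tau)$.

\begin{proposition}\label{prop:nodal}
Let $u$ be an eigenfunction with eigenvalue $\lambda$, and let $\rho$ be the
inradius of any component $D$ of $\{u\ne0\}$. Then $\lambda=(\tau/\rho)^q$.
\end{proposition}

\begin{proof}
We may assume that $u>0$ in $D$. Let $0<\mu<\tau/\rho$, and choose $\eps>0$ with
$\eps+\mu\rho<\tau$. The quotient $u/S(\eps+\mu\dist(\cdot,\partial D))$ attains
a positive maximum $C$ at some $x_0\in D$. If $y\in\partial D$ is nearest to
$x_0$, then $CS(\eps+\mu|x-y|)$ touches $u$ from above at $x_0$. Thus
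$\mu^q\le\lambda$, and we conclude that $\lambda\ge(\tau/\rho)^q>0$.

Now let $\mu>\tau/\rho$, and let $B(y,\rho)\subset D$. For $z$ near $y$, the
closed ball of radius $\tau/\mu$ centered at $z$ lies in $D$. On this ball, the
quotient $S(\tau-\mu|x-z|)/u(x)$ has a positive interior maximum. Suppose that it
is attained at $x=z$ for all such $z$. Then $u(x)\ge u(z)S(\tau-\mu|x-z|)$ for
all $x$ and $z$ near $y$. Since $S(\tau)=1$ and $S'(\tau)=0$, this forces $u$ to
be a positive constant near $y$, which is impossible as $\lambda>0$. Hence, for
some $z$, a function of the form \eqref{eq:radial} touches $u$ from below away
from its center. This gives $\mu^q\ge\lambda$.
\end{proof}

\begin{theorem}\label{thm:eigen}
For every $k\ge1$, the number $\lambda_k=(\tau\Lambda_k)^q$ is an eigenvalue of
\eqref{eq:eigen}, and $\lambda_k\to\infty$. We have
\[
\lambda_1=(\tau/r_1)^q,\qquad\lambda_2=(\tau/r_2)^q.
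\]
If $\lambda\ne\lambda_1$ is any eigenvalue, then $\lambda\ge\lambda_2$ and its
eigenfunctions change sign.
\end{theorem}

\begin{proof}
The statements about $\lambda_k$ follow from Theorem \ref{thm:main},
\eqref{eq:packing} and $\Lambda_k\to\infty$. Let $u$ be any eigenfunction. Its
eigenvalue $\lambda$ is positive by Proposition \ref{prop:nodal}. If $u\ge0$, then
$u$ is infinity superharmonic, and so $u>0$ in $\Omega$ by the strong minimum
principle. In this case Proposition \ref{prop:nodal} gives $\lambda=\lambda_1$,
and the same holds if $u\le0$. If $u$ changes sign, the proposition provides two
disjoint balls of radius $\tau\lambda^{-1/q}$ in $\Omega$. Hence
$\lambda\ge\lambda_2$.
\end{proof}

\subsection{A Weyl law}
The asymptotic behavior of $\lambda_k$ can be found by cutting the domain into
cubes, an idea used for other min-max sequences in \cite{F,LMN}. In our case the
subadditivity of the genus is enough, because Lipschitz functions can be extended
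without increasing their Lipschitz constant.

\begin{theorem}\label{thm:weyl}
There is $w_n\in(0,\infty)$, depending only on $n$, such that
\[
\lambda_k=(1+o(1))\,\tau^q\Big(\frac{k}{w_n|\Omega|}\Big)^{q/n}
\qquad\text{as }k\to\infty.
\]
\end{theorem}

\begin{proof}
For a compact set $V\subset\R^n$, let $\N(V)$ be the genus of
\[
X(V)=\{u\in C(V):\ \max|u|=1,\ \Lip u\le1\},
\]
with $\N(\emptyset)=0$. We extend $u\in X(V)$ to $\R^n$ by truncating
\[
\tfrac12\min_{y\in V}\big(u(y)+|x-y|\big)+\tfrac12\max_{y\in V}\big(u(y)-|x-y|\big)
\]
at the levels $\pm1$. The extension is $1$-Lipschitz and depends on $u$ in an odd
and continuous way. Hence $\N$ is monotone under inclusion. It is also
subadditive, because $X(V\cup V')$ is the union of two compact symmetric sets
which are mapped by restriction into $X(V)$ and $X(V')$, respectively. If
$\operatorname{diam}V<1$, then the functions in $X(V)$ have no zeros, and so
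$\N(V)\le1$. If $V$ consists of $j$ points at mutual distances at least $2$, then
$\N(V)=j$.

We claim that
\begin{equation}\label{eq:count}
\gamma(K(L))=\N(L\Omega_{1/L}).
\end{equation}
A function in $K(L)$ can take the values $\pm1$ only in $\Omega_{1/L}$, so
restriction and scaling map $K(L)$ into $X(L\Omega_{1/L})$. For a map in the other
direction, we extend as above, scale back, and truncate at $\pm Ld(x)$. Both maps
are odd and continuous, and \eqref{eq:count} follows.

Let $\phi(L)=\N([0,L]^n)$. Since $\phi(L)\le\lceil L/l\rceil^n\phi(l)$ for all
$l>0$, the quotient $\phi(L)/L^n$ converges to its infimum $w_n$ as $L\to\infty$.
The points of $2\mathbb Z^n$ show that $w_n\ge2^{-n}$. Let $U$ be a finite union
of closed dyadic cubes of one generation. By subadditivity,
$\limsup L^{-n}\N(LU)\le w_n|U|$. There is another such union $U'$, not
overlapping $U$, for which $U\cup U'$ is a cube. From
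$\N(LU)\ge\N(L(U\cup U'))-\N(LU')$ we conclude that
\[
\lim_{L\to\infty}L^{-n}\N(LU)=w_n|U|.
\]

Now take $U\subset\Omega$. For large $L$ we have $U\subset\Omega_{1/L}$. Consider
the dyadic cubes with diameter in $[1/(2L),1/L)$ that meet
$\Omega_{1/L}\setminus U$. They lie in $\Omega$, and for large $L$ they do not
overlap $U$. Hence there are at most $(2\sqrt nL)^n|\Omega\setminus U|$ of them,
and
\[
\N(LU)\le\N(L\Omega_{1/L})\le\N(LU)+(2\sqrt nL)^n|\Omega\setminus U|.
\]
As $|\Omega\setminus U|$ can be made arbitrarily small, \eqref{eq:count} gives
$L^{-n}\gamma(K(L))\to w_n|\Omega|$. By \eqref{eq:Lambda}, this implies
$k/\Lambda_k^n\to w_n|\Omega|$.
\end{proof}

\section{Intervals of eigenvalues}

We now construct eigenfunctions by prescribing sets on which they attain their
maximum and minimum. This requires a special configuration of points, but the
configuration may be flexible, and then the eigenvalue varies with it. The tool is
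Perron's method in the form due to Ishii, see \cite[Section 4]{CIL}. An interior
Lipschitz estimate takes the place of the comparison principle.

\begin{proposition}\label{prop:perron}
Let $r>0$, and let $P,N\subset\Omega_r$ be nonempty compact sets with
$\dist(P,N)\ge2r$. Assume that every point of $\Omega_r$ is within distance $2r$
of both $P$ and $N$. Then $\lambda=(\tau/r)^q$ is an eigenvalue of
\eqref{eq:eigen}.
\end{proposition}

\begin{proof}
Let $\mu=\tau/r$ and
\[
\theta_-=\max\big(r-\dist(\cdot,P),\,-d\big),\qquad
\theta_+=\min\big(\dist(\cdot,N)-r,\,d\big).
\]
The conditions $P,N\subset\Omega_r$ and $\dist(P,N)\ge2r$ imply
$\theta_-\le\theta_+$, and the covering assumption implies $\theta_-\ge-r$ and
$\theta_+\le r$. Thus $u_\pm=S(\mu\theta_\pm)$ belong to $C_0(\Omega)$ and satisfy
$-1\le u_-\le u_+\le1$.

We check with Proposition \ref{prop:zero} that $u_-$ is a subsolution of
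\eqref{eq:eigen}. For each $x_0\in\Omega$ there are $y\in P\cup\partial\Omega$ and
$c\in\{r,0\}$ such that $\theta_-(x)\ge c-|x-y|$, with equality at $x_0$. If
$|\theta_-(x_0)|<r$, then $y\ne x_0$, and the classical solution
$S(\mu c-\mu|x-y|)$ touches $u_-$ from below at $x_0$. This gives the required
inequality for every test function touching $u_-$ from above there. If
$|\theta_-(x_0)|=r$, then $u_-$ is differentiable at $x_0$ with zero gradient, and
there is nothing to check.

Moreover, $\theta_-$ is not constant in any ball. It increases from $x_0$ in the
direction of $y$ when $x_0\notin P$. On the other hand, $P$ has no interior
points, since their distance from $N$ would exceed $2r$. Hence $u_-$ is a
subsolution, and by symmetry $u_+$ is a supersolution.

Let $\mathcal S$ be the set of continuous subsolutions $w$ of \eqref{eq:eigen} with
$u_-\le w\le u_+$, and let $u=\sup_{w\in\mathcal S}w$. Given $\rho>0$, choose $b$ so
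large that $\psi(s)=bs-\lambda s^2$ satisfies $\psi'\ge1$ on $[0,\rho]$ and
$\psi(\rho)\ge2$. If $w\in\mathcal S$ and $\overline B(y,\rho)\subset\Omega$, then
\[
w(x)\le w(y)+\psi(|x-y|)\qquad\text{for }x\in\overline B(y,\rho).
\]
Otherwise the difference of the two sides would have a positive maximum at an
interior point $x\ne y$, and the subsolution property would give
$2\lambda(\psi')^{h-1}\le\lambda$. Thus $\mathcal S$ is locally equi-Lipschitz, and
$u\in C_0(\Omega)$. Being a continuous supremum of subsolutions, $u$ is a
subsolution.

Suppose that $u$ is not a supersolution. Then some $\vp\in C^2$ touches $u$ from
below at a point $x_0$ where $-\Delta^-\vp<\lambda|\vp|^{h-1}\vp$. Since $u_+$ is a
supersolution, $u(x_0)<u_+(x_0)$. By the lower semicontinuity of $\Delta^-$, there
is a ball centered at $x_0$ in which $\vp+\eps-|x-x_0|^4$ is a subsolution lying
below $u_+$ for all small $\eps>0$. For small $\eps$, it is also smaller than $u$
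near the boundary of the ball. Replacing $u$ in the ball by its maximum with this
function, we get an element of $\mathcal S$ that exceeds $u$ at $x_0$, a
contradiction. Hence $u$ solves \eqref{eq:eigen}, and $u=1$ on $P$.
\end{proof}

\subsection{Domains made of boxes}
The flexible configuration that we use is a rhombus inscribed in a rectangle.

\begin{theorem}\label{thm:halfline}
Let $n\ge2$, and let $\Omega$ be the interior of a finite union of closed cells of
a lattice $l_1\mathbb Z\times\dots\times l_n\mathbb Z$. Then every sufficiently
large $\lambda$ is an eigenvalue of \eqref{eq:eigen}.
\end{theorem}

\begin{proof}
Write $\lambda=(\tau/r)^q$. If $r$ is small, then $2r\le\min_il_i$, and there are
positive integers $j_1,j_2$ such that
\[
\alpha=\frac{l_1}{2j_1}-r\quad\text{and}\quad\beta=\frac{l_2}{2j_2}-r
\]
belong to $[1.2\,r,\,1.3\,r]$. Define $t\ge0$ by
\begin{equation}\label{eq:rhombus}
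(\alpha^2+\beta^2)(1+t^2)=4r^2.
\end{equation}
Then $t<2/3$, and so
\begin{equation}\label{eq:tilt}
t\le\min(\alpha/\beta,\beta/\alpha).
\end{equation}

Let $Q$ be the open box centered at the origin with side lengths
$l_1/j_1,l_2/j_2,l_3,\dots,l_n$. Then
$Q_r=[-\alpha,\alpha]\times[-\beta,\beta]\times V$, where $V\subset\R^{n-2}$ is
nonempty and compact. Put
\[
P=\{\pm\alpha(1,t)\}\times V,\qquad N=\{\pm\beta(-t,1)\}\times V.
\]
By \eqref{eq:rhombus} and \eqref{eq:tilt}, the four planar points are the vertices
of a rhombus of side length $2r$, with one vertex on each side of the rectangle
$[-\alpha,\alpha]\times[-\beta,\beta]$. In particular $\dist(P,N)=2r$. The sides
and the diagonals of the rhombus cut the rectangle into eight right triangles,
possibly degenerate, whose hypotenuses are sides of the rhombus. Every point of
such a triangle is within distance $2r$ of both ends of the hypotenuse. Hence
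Proposition \ref{prop:perron} gives an eigenfunction $u$ in $Q$ with eigenvalue
$\lambda$.

Translate $Q$ so that the origin is one of its vertices, and extend $u$ to $\R^n$
by repeated odd reflections across the faces. The extension vanishes on all the
hyperplanes of reflection, and these cover $\partial\Omega$. It solves
\eqref{eq:eigen} off these hyperplanes. Suppose that $\vp$ touches $u$ from above
at a point $x_0$ of such a hyperplane, with normal $e_i$. Then $\nabla\vp(x_0)$ is
parallel to $e_i$. Since $u$ is odd across the hyperplane,
\[
\vp(x_0+se_i)+\vp(x_0-se_i)\ge0=2\vp(x_0)
\]
for small $s$, and so $\vp_{ii}(x_0)\ge0$. It follows that $-\Delta^+\vp(x_0)\le0$,
which is the required inequality because $u(x_0)=0$. Test functions from below are
treated in the same way. Thus the restriction of $u$ to $\Omega$ is an
eigenfunction.
\end{proof}

The proof uses only \eqref{eq:rhombus} and \eqref{eq:tilt} about $\alpha$ and
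$\beta$. In the unit square with $j_1=j_2=j$, they can be satisfied whenever
$2j\le1/(2r)\le(1+\sqrt2)j$. Consequently, the spectrum of \eqref{eq:normalized} in
the unit square contains the intervals
\[
\big[\,4j^2\pi^2,\ (1+\sqrt2)^2j^2\pi^2\,\big],\qquad j=1,2,\ldots
\]
Those with $j\ge5$ cover $[100\pi^2,\infty)$. By Theorem \ref{thm:eigen}, the two
smallest eigenvalues of the square are $\pi^2$ and $(1+1/\sqrt2)^2\pi^2$.

\begin{thebibliography}{PSSW}

\bibitem[BG]{BG} G.~Barles and C.~Georgelin,
\emph{A simple proof of convergence for an approximation scheme for computing
motions by mean curvature}, SIAM J. Numer. Anal. \textbf{32} (1995), 484--500.

\bibitem[BJW]{BJW} E.~N.~Barron, R.~R.~Jensen and C.~Y.~Wang,
\emph{The Euler equation and absolute minimizers of $L^\infty$ functionals},
Arch. Ration. Mech. Anal. \textbf{157} (2001), 255--283.

\bibitem[BM]{BM} T.~Bhattacharya and L.~Marazzi,
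\emph{An eigenvalue problem for the infinity-Laplacian},
Electron. J. Differential Equations (2013), No.~47.

\bibitem[B]{B} P.~Blanc,
\emph{A lower bound for the principal eigenvalue of fully nonlinear elliptic
operators}, Commun. Pure Appl. Anal. \textbf{19} (2020).

\bibitem[CDP]{CDP} T.~Champion and L.~De~Pascale,
\emph{Asymptotic behaviour of nonlinear eigenvalue problems involving
$p$-Laplacian-type operators}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{137}
(2007), 1179--1195.

\bibitem[CIL]{CIL} M.~G.~Crandall, H.~Ishii and P.-L.~Lions,
\emph{User's guide to viscosity solutions of second order partial differential
equations}, Bull. Amer. Math. Soc. \textbf{27} (1992), 1--67.

\bibitem[F]{F} L.~Friedlander,
\emph{Asymptotic behavior of the eigenvalues of the $p$-Laplacian},
Comm. Partial Differential Equations \textbf{14} (1989), 1059--1069.

\bibitem[J]{J} P.~Juutinen,
\emph{Principal eigenvalue of a very badly degenerate operator and applications},
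J. Differential Equations \textbf{236} (2007), 532--550.

\bibitem[JL]{JL} P.~Juutinen and P.~Lindqvist,
\emph{On the higher eigenvalues for the $\infty$-eigenvalue problem},
Calc. Var. Partial Differential Equations \textbf{23} (2005), 169--192.

\bibitem[JLM]{JLM} P.~Juutinen, P.~Lindqvist and J.~J.~Manfredi,
\emph{The $\infty$-eigenvalue problem},
Arch. Ration. Mech. Anal. \textbf{148} (1999), 89--105.

\bibitem[KKK]{KKK} B.~Kawohl, S.~Kr\"omer and J.~Kurtz,
\emph{Radial eigenfunctions for the game-theoretic $p$-Laplacian on a ball},
Differential Integral Equations \textbf{27} (2014), 659--670.

\bibitem[LMN]{LMN} Y.~Liokumovich, F.~C.~Marques and A.~Neves,
\emph{Weyl law for the volume spectrum},
Ann. of Math. \textbf{187} (2018), 933--961.

\bibitem[PSSW]{PSSW} Y.~Peres, O.~Schramm, S.~Sheffield and D.~B.~Wilson,
\emph{Tug-of-war and the infinity Laplacian},
J. Amer. Math. Soc. \textbf{22} (2009), 167--210.

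\bibitem[R]{R} P.~H.~Rabinowitz,
\emph{Minimax methods in critical point theory with applications to differential
equations}, CBMS Regional Conference Series in Mathematics 65,
Amer. Math. Soc., 1986.

\bibitem[S]{S} A.~Szulkin,
\emph{Ljusternik--Schnirelmann theory on $C^1$-manifolds},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{5} (1988), 119--139.

\end{thebibliography}

\end{document}
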